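\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{bm}
\usepackage{braket}
\usepackage{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Time-optimal production of many-body entanglement in spin-1 atoms at finite photon counting efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Counting the photons that $N$ spin-1 atoms emit through a cavity can herald states with Heisenberg scaling of the quantum Fisher information (QFI), but for a single pulse this scaling is lost when the detection efficiency $\eta$ is below one. We show that shaping the two Raman couplings of the spin-1 ladder restores it at every efficiency, with one pulse and no feedback or postselection. For even $N$, the average QFI can be brought within any fixed fraction of $8N^2$, the ceiling of the original scheme with a perfect detector. For $1-\eta\geq N^{-1/2}$ the time needed is of order $(1-\eta)/\Gamma$, where $\Gamma$ is the single-atom rate of emission through the cavity. We then prove that this time is optimal up to a constant factor: with a linear collective coupling, no combination of global control, measurement and feedback can increase the QFI at an average rate above order $N^2\Gamma/(1-\eta)$.
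\end{abstract}

\maketitle

Entanglement allows $N$ atoms to estimate a phase with a variance of order $1/N^2$, the Heisenberg limit, where independent atoms reach only $1/N$ \cite{Pezze18}. To be useful, the entanglement must be made before the atoms decohere. An optical cavity can make it quickly, since it couples all of the atoms at once, but each photon that escapes unobserved damages the state. It is therefore natural to ask how fast Heisenberg scaling can be reached when only a fraction $\eta$ of the cavity output is detected.

Several routes are known. Continuous nondemolition measurement works at any $\eta>0$ \cite{Thomsen02}, but even at $\eta=1$ it takes a time of order $1/\Gamma$, where $\Gamma$ is the single-atom rate of emission through the cavity. Dissipative pumping \cite{DallaTorre13} and cavity-mediated Hamiltonians \cite{Kaubruegger25,Wang26,Masson26} need no detector. Neither does the dark-state passage of Reilly \emph{et al.} \cite{Reilly22}, which prepares Dicke states of two-level atoms in a time independent of $N$. Masson and Parkins \cite{Masson19} proposed a faster method for spin-1 atoms: prepare $\ket{m_F=0}^{\otimes N}$, apply a Tavis-Cummings (TC) interaction for a time of order $1/(\Gamma\sqrt N)$, and count the output photons. Their numerical fits give Heisenberg scaling for $\eta=1$ but smaller exponents otherwise, which they repair by repeating the pulse many times. A related collective-emission scheme gains a factor $\sqrt N$ over independent atoms \cite{Kaubruegger25}. As for limits, the effect of cavity loss has been worked out for particular protocols \cite{Borregaard17,Barberena23}, and general bounds on preparation times are known for closed systems \cite{Chu23,Quispe25}.

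We measure sensitivity by the quantum Fisher information (QFI). For a state $\rho$ and a generator $\hat G$ it has the variational form \cite{Braunstein94,Macieszczak13}
\begin{equation}\label{eq:var}
\F=\sup_{\hat A=\hat A^\dagger}\big\{2\av{i[\hat G,\hat A]}-\av{\hat A^2}\big\}.
\end{equation}
The optimal $\hat A$ is the symmetric logarithmic derivative. It satisfies $\F=\av{\hat A^2}$ and, for every operator $\hat B$,
\begin{equation}\label{eq:sld}
\av{\{\hat A,\hat B\}}=2i\av{[\hat G,\hat B]}.
\end{equation}
As in Ref.~\cite{Masson19}, the figure of merit is the average $\bar\F$ over all measurement outcomes, for the generator
\begin{equation}
\hat G=\hat Q_{xx}-\hat Q_{yy}=2(\hat b_+^\dagger\hat b_-+\hat b_-^\dagger\hat b_+).
\end{equation}
Here $\hat b_0$ and $\hat b_\pm$ annihilate an atom in $m_F=0$ and $\pm1$, and we write $\hat N_i=\hat b_i^\dagger\hat b_i$. Any state of these modes that commutes with $\hat S_z$ has
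\begin{equation}\label{eq:ceiling}
\F\leq4\av{\hat G^2}=16\av{2\hat N_+\hat N_-+\hat N_++\hat N_-}\leq8N(N+2).
\end{equation}
This is a ceiling for the scheme of Ref.~\cite{Masson19}, whatever the efficiency and the number of pulses.

In this Letter, we show that one shaped pulse approaches this ceiling in a time of order $(1-\eta)/\Gamma$, and that no protocol does so faster. The pulse first reduces the collective spin length while the cavity stays dark. The burst that follows then contains about $1/(1-\eta)$ photons instead of $\sqrt N$, and so can be counted exactly. This is faster, by a factor of order $1/(1-\eta)$, than nondemolition measurement and than every scheme with the same coupling that discards the cavity output.

Our model is ($\hbar=1$)
\begin{align}
\dot\rho&=-i[\hat H,\rho]+2\kappa\mathcal D[\hat a]\rho,\quad
\hat H=\lambda(\hat a\hat L^\dagger+\hat a^\dagger\hat L),\label{eq:ME}\\
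\hat L&=\sqrt2\,(\alpha\,\hat b_0^\dagger\hat b_++\beta\,\hat b_-^\dagger\hat b_0),\label{eq:L}
\end{align}
where $\hat a$ is the cavity mode and $\mathcal D[\hat a]\rho=\hat a\rho\hat a^\dagger-\frac12\{\hat a^\dagger\hat a,\rho\}$. We fix $\max(\alpha,\beta)=1$ and vary only the imbalance $s=\ln(\beta^2/\alpha^2)$. At $s=0$ we have $\hat L=\hat S_-$, the TC model. We analyze our pulses in the bad-cavity limit $\lambda\sqrt N\ll\kappa$, where
\begin{equation}\label{eq:bad}
\dot\rho=\Gamma\,\mathcal D[\hat L]\rho,\qquad\Gamma=2\lambda^2/\kappa,
\end{equation}
and each photon is registered with probability $\eta$. The initial state is $\ket{m_F=0}^{\otimes N}$ with $N\geq2$. Throughout, $X\lesssim Y$ means $X\leq CY$ for an absolute constant $C$, and
\begin{equation}
\epsilon=\max(1-\eta,\,N^{-1/2}).
\end{equation}

We prove three bounds. First, for even $N$, a pulse of duration $T$ with no detector prepares the twin-Fock state $\ket{\rm TF}$, which has $N_+=N_-=N/2$ and saturates (\ref{eq:ceiling}), with
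\begin{equation}\label{eq:R1}
1-\bra{\rm TF}\rho\ket{\rm TF}\lesssim\frac1{\Gamma T},\qquad
1-\frac{\bar\F}{8N^2}\lesssim\frac1{\Gamma T}.
\end{equation}
Second, for any $N$, any $\eta$ and $\Gamma T\leq1$, a pulse with photon counting gives
\begin{equation}\label{eq:R2}
1-\frac{\bar\F}{8N^2}\lesssim\Big(\frac{\epsilon}{\Gamma T}\Big)^{1/2}.
\end{equation}
Third, every protocol with a linear collective coupling (the class is specified below) that starts from unentangled atoms obeys
\begin{equation}\label{eq:R3}
\bar\F\leq64N+64N^2\,\frac{\Gamma T}{1-\eta}.
\end{equation}
This last bound does not require the bad-cavity limit. Equation~(\ref{eq:R1}) is a rigorous spin-1 counterpart of the result of Ref.~\cite{Reilly22}. The main new results are (\ref{eq:R2}) and (\ref{eq:R3}).

We begin by reducing $\bar\F$ to an expectation value. Each emission lowers $\hat S_z$ by one, so $\hat m=-\hat S_z$ is the number of photons emitted. The average $\bar\F$ is the QFI of the joint state of the atoms and the counter. Let $\hat P$ project onto the event that the count equals $\hat m$. The joint state commutes with $\hat P$, and $q=\av{1-\hat P}=\av{1-\eta^{\hat m}}$. Since $\hat G$ changes $\hat m$, we have $\hat P\hat G\hat P=0$. Taking $\hat X=\hat P\hat G$ and $\hat A=2i(\hat X-\hat X^\dagger)$ in (\ref{eq:var}), and using $\|\hat G\|=2N$, gives
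\begin{equation}
\bar\F\geq4\av{\hat X\hat X^\dagger}-12\av{\hat X^\dagger\hat X}\geq4\av{\hat G^2}-64N^2q.
\end{equation}
With the equality in (\ref{eq:ceiling}) and $4\hat N_+\hat N_-=(N-\hat N_0)^2-\hat m^2$, we find
\begin{equation}\label{eq:O}
1-\frac{\bar\F}{8N^2}\leq\av{\hat O},\quad
\hat O=\frac{2\hat N_0+\hat m}{N}+8(1-\eta^{\hat m}).
\end{equation}
On the accessible states, which have $m\geq0$, we have $0\leq\hat O\leq11$. The task is thus to empty the $m_F=0$ level without missing a photon.

We also need to know how well (\ref{eq:bad}) follows a prescribed path. Let $\psi(t)$ be a real vector that equals the initial state at $t=0$, has $\|\psi\|\leq1$, and satisfies
\begin{equation}\label{eq:path}
\dot\psi-\tfrac12\Gamma\hat L^\dagger\hat L\psi=\hat L^\dagger\xi+r
\end{equation}
for some real vectors $\xi(t)$ and $r(t)$. Then
\begin{equation}\label{eq:track}
1-\bra\psi\rho\ket\psi\leq4(\mathcal A+\mathcal R),
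\end{equation}
where $\mathcal A=\Gamma^{-1}\int\|\xi\|^2dt$ and $\mathcal R=\int\|r\|\,dt$. To see this, let $\phi$ be the no-emission state, so that $\dot\phi=-\frac12\Gamma\hat L^\dagger\hat L\phi$ and $\rho\geq\ket\phi\bra\phi$, and put $\delta=1-\braket{\psi|\phi}$. We have $-\dot\delta=\braket{\xi|\hat L\phi}+\braket{r|\phi}$ and $\Gamma\int\|\hat L\phi\|^2dt=1-\|\phi\|^2\leq2\delta$. The Cauchy-Schwarz inequality gives $\delta\leq\sqrt{2\delta\mathcal A}+\mathcal R\leq\delta/2+\mathcal A+\mathcal R$. Since $\bra\psi\rho\ket\psi\geq1-2\delta$, (\ref{eq:track}) follows.

Now let $N=2M$. Write $\ket k$ for the state with populations $(N_+,N_0,N_-)=(k,N-2k,k)$, and $\ket k'$ for the state with populations $(k,N-2k-1,k+1)$. Then
\begin{gather}
\hat L\ket k=\sqrt{2u_k}\ket k'+\sqrt{2d_k}\ket{k-1}',\\
u_k=\beta^2(k+1)(N-2k),\quad d_k=\alpha^2k(N-2k+1).\notag
\end{gather}
Hence $\hat L$ annihilates the normalized state
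\begin{equation}\label{eq:dark}
\psi_s=\sum_{k=0}^M(-1)^k\sqrt{\pi_k}\ket k,\qquad\pi_k\propto e^{sk}w_{M-k},
\end{equation}
where $w_j=4^{-j}\binom{2j}{j}$, because $\pi_ku_k=\pi_{k+1}d_{k+1}$. Such subradiant states of a three-level cascade are known \cite{Crubellier86,Borrelli10}. They connect the initial state ($s\to-\infty$) through the spin singlet ($s=0$) to the twin-Fock state ($s\to\infty$).

Let a bar denote an average over $\pi$, and set $J_k=\sum_{i\leq k}(\bar k-i)\pi_i\geq0$. Differentiation multiplies the $k$th amplitude in (\ref{eq:dark}) by $(k-\bar k)/2$, so substitution shows that
\begin{equation}\label{eq:chi}
\partial_s\psi_s=\hat L^\dagger\chi_s,\qquad
\chi_s=-\sum_{k<M}\frac{(-1)^kJ_k}{\sqrt{8\pi_ku_k}}\ket k'.
\end{equation}
The estimate on which our pulses rest is
\begin{equation}\label{eq:metric}
\|\chi_s\|^2\lesssim N^2/v^3,\qquad v=1+N|s|.
\end{equation}

To prove it, we first show that $J_k\leq\pi_ku_k$. The quadratic $h_k=u_k-d_k$ obeys $\sum_{i\leq k}\pi_ih_i=\pi_ku_k$, and in particular $\bar h=0$. The sequence $h_k+k-\bar k$ is convex and negative at $k=M$ when $s\leq0$. It is concave and positive at $k=0$ when $s>0$. In both cases it changes sign once, from positive to negative, and has zero mean. Its weighted partial sums $\pi_ku_k-J_k$ are therefore nonnegative.

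Next, put $y=e^{-|s|}$. Take $x=k$ and the upper signs below for $s\leq0$, and $x=M-k$ and the lower signs for $s>0$. Expansion gives
\begin{equation}
\pm h=\Lambda(\bar x-x)-2(1-y)(\overline{x^2}-x^2),
\end{equation}
where $\Lambda-(1-y)N$ equals $1+2y$ and $2+y$, respectively. Taking weighted partial sums, we obtain
\begin{equation}
\Lambda J_k=\pi_ku_k+2(1-y)J_k',
\end{equation}
with $J_k'=\pm\sum_{i\leq k}(\overline{x^2}-x_i^2)\pi_i\geq0$. Summation by parts gives $\sum_kJ_k={\rm Var}(x)$ and $\sum_kJ_k'={\rm Cov}(x,x^2)$. Using $J_k\leq\pi_ku_k$, we conclude that
\begin{align}
8\|\chi_s\|^2=\sum_{k<M}\frac{J_k^2}{\pi_ku_k}
&\leq\sum_{k<M}\frac{J_k+2(1-y)J_k'}{\Lambda}\notag\\
&\leq\overline{x^2}/\Lambda+2\,\overline{x^3}/N.\label{eq:moments}
\end{align}

It remains to bound the moments. The $w_j$ decrease and satisfy $\sum_{j\leq M}w_j=(2M+1)w_M$. With sums over $0\leq x\leq M$, Chebyshev's sum inequality and $y^{x/2}\leq y^{\lfloor x/2\rfloor}$ give
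\begin{equation}\label{eq:cheb}
\sum y^{x/2}w_{M-x}\leq\frac{\sum w_x}{M+1}\sum y^{x/2}\leq4\sum y^xw_{M-x}.
\end{equation}
Replacing $x$ by $\lfloor x/2\rfloor$ also gives $\sum y^{x/2}w_x\leq2\sum y^xw_x$. For either sign of $s$, then, $\overline{e^{|s|x/2}}\leq4$. As $x\leq N$, this implies $\overline{x^j}\lesssim(N/v)^j$ for $j\leq3$. If $|s|\leq1$ then $\Lambda\gtrsim v$. If $|s|>1$ then $\Lambda\gtrsim N$, and we use $x^2\leq x^3$. In both cases (\ref{eq:moments}) yields (\ref{eq:metric}).

A good schedule spreads the leakage evenly along the path, as in other dissipative passages \cite{Avron10,Venkataraman26}. We choose
\begin{equation}\label{eq:ramp}
s(t)=-\frac1N\Big[\Big(\frac{T}{2t}\Big)^2-1\Big],\qquad0<t\leq\frac T2,
\end{equation}
continued by $s(T-t)=-s(t)$. Then $|\dot s|=4v^{3/2}/(NT)$, so the path $\psi_{s(t)}$ satisfies (\ref{eq:path}) with $r=0$ and
\begin{equation}\label{eq:xi}
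\|\xi\|=\|\dot s\chi_s\|\lesssim1/T.
\end{equation}
Equation~(\ref{eq:track}) gives the first part of (\ref{eq:R1}). The second part follows from (\ref{eq:O}), since $\hat O\ket{\rm TF}=0$.

Now consider how a detector speeds this up. Let $\Gamma T\leq1$ and choose $1\leq\sigma\leq\sqrt N$. We follow (\ref{eq:ramp}) only until $t_1=T/(2\sigma)$, when $v=\sigma^2$ and $-1\leq s\leq0$. We then switch to $s=0$ for the remaining time, which is at least $T/2$. Photons are counted throughout. By (\ref{eq:track}) and (\ref{eq:xi}), the infidelity with $\psi_s$ at time $t_1$ is $\lesssim1/(\sigma\Gamma T)$.

The spin length $S$ of this $\psi_s$ is of order $\sigma$, in the sense that its distribution $p_S$ obeys
\begin{equation}\label{eq:S}
\sum_Sp_S\,S\lesssim\sigma,\qquad\sum_S\frac{p_S}{S+1}\lesssim\frac1\sigma.
\end{equation}
For the first bound, note that $\hat S_z\psi_s=\hat L\psi_s=0$, so
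\begin{align}
\av{S(S+1)}&=\|(\hat S_--\hat L)\psi_s\|^2\notag\\
&\leq2(1-\beta)^2N(\bar k+1)\lesssim N|s|\leq\sigma^2.
\end{align}
For the second, use the Cartesian modes, in which $\psi_s\propto[\hat b_z^{\dagger2}+\beta(\hat b_x^{\dagger2}+\hat b_y^{\dagger2})]^M\ket{\rm vac}$. This is a Gaussian average of the vectors $(\bm e\cdot\hat{\bm b}^\dagger)^N\ket{\rm vac}$ over real $\bm e$. Rotations map such vectors to one another, and their overlaps $N!(\bm e\cdot\bm e')^N$ are nonnegative. Thus
\begin{equation}
\bra{\psi_s}e^{-i\theta\hat S_y}\ket{\psi_s}=\sum_Sp_SP_S(\cos\theta)\geq0.
\end{equation}
Orthogonality of the Legendre polynomials and $|P_S|\leq1$ then give $p_S\leq(2S+1)p_0$. The singlet weight follows from (\ref{eq:dark}) and both inequalities in (\ref{eq:cheb}):
\begin{equation}
p_0=\frac{(\sum y^{k/2}w_{M-k})^2}{\sum w_k\,\sum y^kw_{M-k}}\leq\frac{4\sum y^{k/2}}{M+1}\lesssim\frac1{\sigma^2}.
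\end{equation}
Splitting the second sum in (\ref{eq:S}) at $S=\sigma$ completes its proof.

The TC stage conserves $S$ and takes $\ket{S,-m}$ to $\ket{S,-m-1}$ at the rate $\Gamma(S-m)(S+m+1)$. For each $S$, the final populations therefore satisfy
\begin{equation}\label{eq:decay}
0\leq m\leq S,\qquad\av{S-m}\leq Se^{-\Gamma(S+1)T/2}.
\end{equation}
The mean of $\hat N_0$ in $\ket{S,-m}$ is
\begin{equation}\label{eq:N0}
\frac{N-S}{2S+3}+\frac{(2N+3)(S^2-m^2)}{(2S-1)(2S+3)}.
\end{equation}
Indeed, $\hat N_0-N/3$ is a rank-2 tensor component, so its mean is proportional to $3m^2-S(S+1)$. The constant is fixed by $\hat S_-\ket{S,-S}=0$, which equates the norms of the two terms in (\ref{eq:L}) acting on this state and gives $\av{\hat N_+}=(S+1)\av{\hat N_0}$. Coherences between spin lengths can at most double $\av{\hat N_0}$. This is because $\hat N_0$ is positive and tridiagonal in $S=N,N-2,\dots$, and so remains positive when its off-diagonal elements change sign.

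Combining (\ref{eq:S}), (\ref{eq:decay}) and (\ref{eq:N0}) with $e^{-z}\leq1/z$, we find that TC decay from $\psi_s$ ends with
\begin{equation}\label{eq:end}
\av{\hat N_0}/N\lesssim1/(\sigma\Gamma T),\qquad\av{\hat m}\lesssim\sigma.
\end{equation}
The true state at $t_1$ is not exactly $\psi_s$. However, any observable $0\leq\hat B\leq1$, evolved back to $t_1$, obeys
\begin{equation}\label{eq:pinch}
\hat B\leq2\hat\Pi\hat B\hat\Pi+2(1-\hat\Pi),
\end{equation}
where $\hat\Pi$ projects onto $\psi_s$, so the infidelity enters only additively. Taking $\hat B=\hat O/11$ and using $1-\eta^m\leq\epsilon m$, we arrive at
\begin{equation}\label{eq:tradeoff}
\av{\hat O}\lesssim\frac1{\sigma\Gamma T}+\epsilon\sigma.
\end{equation}
A longer spin radiates faster but emits more photons that can be missed. For $\epsilon\leq\Gamma T\leq1$, the balance $\sigma=(\epsilon\Gamma T)^{-1/2}$ lies in $[1,\sqrt N]$ and gives (\ref{eq:R2}). For $\Gamma T<\epsilon$ that bound is trivial.

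For odd $N$ we use the ramp and the states $\psi_s$, $\chi_s$ of $N-1$ atoms, and follow the path $\psi=\hat b_0^\dagger\psi_s/\sqrt N$ up to $t_1$. The commutators $[\hat L,\hat b_0^\dagger]=\sqrt2\beta\hat b_-^\dagger$ and $[\hat L^\dagger,\hat b_0^\dagger]=\sqrt2\alpha\hat b_+^\dagger$ give (\ref{eq:path}) with
\begin{equation}
\xi=\frac{\dot s\,\hat b_0^\dagger\chi_s}{\sqrt N}-\frac{\Gamma\beta\,\hat b_-^\dagger\psi_s}{\sqrt{2N}},\qquad
r=-\frac{\sqrt2\alpha\dot s\,\hat b_+^\dagger\chi_s}{\sqrt N}.
\end{equation}
Since $\bar k\lesssim N/\sigma^2$ along the path, $\|\xi\|\lesssim1/T+\Gamma/\sigma$ and $\|r\|\lesssim1/T$. The right side of (\ref{eq:track}) is again $\lesssim1/(\sigma\Gamma T)$. We may assume that it is below $1/2$, since otherwise (\ref{eq:tradeoff}) is trivial, and then $\|\psi\|^2\geq1/2$. The operator $\hat b_0^\dagger/\sqrt N$ has norm at most one and changes $S$ by one unit, so (\ref{eq:S}) holds for the normalized $\psi$. The rest of the argument is unchanged, which proves (\ref{eq:R2}) for all $N$.

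These bounds give the claimed preparation time. For even $N$ and $\Gamma T>1$, we use the better of (\ref{eq:R1}) and of (\ref{eq:R2}) at duration $1/\Gamma$. Since $\min(\epsilon^{1/2},1/\Gamma T)\leq(\epsilon/\Gamma T)^{1/3}$, it follows that for every $\eta\in[0,1]$ and $0<\delta<1$,
\begin{equation}\label{eq:time}
\bar\F\geq8(1-\delta)N^2\quad\text{in a time}\quad T\lesssim\frac{\epsilon}{\delta^3\Gamma}.
\end{equation}

For large odd $N$ we still obtain $\bar\F\gtrsim N^2$ in a time $T\lesssim\epsilon/\Gamma$. When $\epsilon$ is below a small constant, this follows from (\ref{eq:R2}). Otherwise, take $\Gamma T=1$ and let $\sigma$ be a large constant. By (\ref{eq:end}), (\ref{eq:pinch}) and Markov's inequality, with probability at least $1/2$ both $N_0\leq N/2$ and $m$ is below a constant. Let $\hat A=i[\hat G,\min(4,2^{-\hat m})]$, so that $\|\hat A\|\leq16N$. Then
\begin{align}
\av{i[\hat G,\hat A]}&=\av{2^{-\hat m}[24\hat N_-(\hat N_++1)-6\hat N_+(\hat N_-+1)]}\notag\\
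&\geq18\av{2^{-\hat m}\hat N_+\hat N_-}\gtrsim N^2.
\end{align}
Optimizing the scale of $\hat A$ in (\ref{eq:var}) gives $\bar\F\geq\av{i[\hat G,\hat A]}^2/\av{\hat A^2}\gtrsim N^2$.

We now turn to the speed limit (\ref{eq:R3}), for which we return to (\ref{eq:ME}) with any ratio $\lambda/\kappa$. We allow $\hat L=\sum_j\hat l^{(j)}$ for any single-atom operator with $\|\hat l\|\leq\sqrt2$, and any single-atom Hamiltonian applied equally to all atoms. We also allow arbitrary Hamiltonians, channels and measurements on the cavity, on ancillas, and on the collected fraction $\eta$ of the output. All of these may depend on time and on earlier measurement results. The uncollected light contributes $\kappa'\mathcal D[\hat a]$, with $\kappa'=2\kappa(1-\eta)$. Initially, the atoms are entangled neither with each other nor with the rest. This class contains our pulses, the TC, anti-TC and Dicke sequences of Ref.~\cite{Masson19}, and twisting through a detuned Raman coupling.

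Let $\hat g_1,\dots,\hat g_9$ be Hermitian single-atom operators with ${\rm tr}(\hat g_\mu\hat g_\nu)=\delta_{\mu\nu}$, and let $\hat G_\mu=\sum_j\hat g_\mu^{(j)}$. Let $\F_\mu$ and $\hat A_\mu$ be the corresponding QFI and symmetric logarithmic derivative for the joint state of the atoms, cavity and ancillas. We track
\begin{equation}
\Phi=\sum_\mu\F_\mu.
\end{equation}
The QFI is a positive quadratic form in the generator, and $\Phi$ is its trace. Global single-atom rotations therefore leave $\Phi$ unchanged. Operations that do not act on the atoms cannot increase it. A generator $\sum_j\hat g^{(j)}$ has $\bar\F\leq{\rm tr}(\hat g^2)\Phi$, which for $\hat G$ reads $\bar\F\leq8\Phi$. A pure product state has $\Phi=8N$, since $\sum_\mu\hat g_\mu^2=3$ and $\sum_\mu\av{\hat g_\mu}^2=1$ for each atom. By convexity, $\Phi(0)\leq8N$.

Because $\hat A_\mu$ is optimal in (\ref{eq:var}), we have $\dot\F_\mu={\rm tr}[\dot\rho\,(2i[\hat G_\mu,\hat A_\mu]-\hat A_\mu^2)]$. Write $\hat E_\mu=[\hat A_\mu,\hat a]$. The adjoint of $\mathcal D[\hat a]$ satisfies
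\begin{equation}
\mathcal D^\dagger(\hat A_\mu^2)=\{\hat A_\mu,\mathcal D^\dagger\hat A_\mu\}+\hat E_\mu^\dagger\hat E_\mu,
\end{equation}
and it commutes with $[\hat G_\mu,\cdot\,]$. By (\ref{eq:sld}), the loss thus contributes $-\kappa'\av{\hat E_\mu^\dagger\hat E_\mu}$ to $\dot\F_\mu$, which is the QFI flow of Ref.~\cite{Lu10}. We will balance this term against the gain from the coupling, as has been done for the estimation of a Hamiltonian parameter \cite{Wan22}. The obstacle here is that the gain contains the cavity amplitude, which can be made arbitrarily large. It is removed by the sum over $\mu$.

To see this, write
\begin{equation}
[\hat L^\dagger,\hat G_\mu]=\sum_\nu f_{\mu\nu}\hat G_\nu,\qquad
f_{\mu\nu}={\rm tr}(\hat l^\dagger[\hat g_\mu,\hat g_\nu]).
\end{equation}
The matrix $f$ is antisymmetric, and its operator norm is at most $2\|\hat l\|\leq\sqrt8$. Using (\ref{eq:sld}) with $\hat B=i[\hat H,\hat A_\mu]$, the contribution of the coupling to $\dot\F_\mu$ is $2\av{[\hat A_\mu,[\hat H,\hat G_\mu]]}$, which equals
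\begin{equation}\label{eq:gain}
4\lambda\,{\rm Re}\sum_\nu f_{\mu\nu}\big(\av{\hat G_\nu\hat E_\mu}+\av{[\hat A_\mu,\hat G_\nu]\hat a}\big).
\end{equation}
Equation~(\ref{eq:sld}) for $\hat G_\nu$, with $\hat B=\hat A_\mu\hat a$, turns the last average into $\frac i2\av{\hat A_\nu\hat A_\mu\hat a+\hat A_\mu\hat a\hat A_\nu}$. We sum over $\mu$ and exchange the two indices in the second product. Antisymmetry gives
\begin{equation}
\sum_{\mu\nu}f_{\mu\nu}\av{[\hat A_\mu,\hat G_\nu]\hat a}=\frac i2\sum_{\mu\nu}f_{\mu\nu}\av{\hat A_\nu\hat E_\mu},
\end{equation}
so the field now appears only through $\hat E_\mu$. With $\hat W_\mu=\sum_\nu f_{\mu\nu}(\hat G_\nu+\frac i2\hat A_\nu)$, completing the square yields
\begin{align}
\dot\Phi&\leq\sum_\mu\big(4\lambda\,{\rm Re}\av{\hat W_\mu\hat E_\mu}-\kappa'\av{\hat E_\mu^\dagger\hat E_\mu}\big)\notag\\
&\leq\frac{4\lambda^2}{\kappa'}\sum_\mu\av{\hat W_\mu\hat W_\mu^\dagger}.
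\end{align}
By (\ref{eq:sld}), $\av{(\hat G_\nu+\frac i2\hat A_\nu)(\hat G_\nu-\frac i2\hat A_\nu)}=\av{\hat G_\nu^2}-\F_\nu/4$. Also $\sum_\nu\hat G_\nu^2\leq3N+N(N-1)$, because $\sum_\nu\hat g_\nu\otimes\hat g_\nu$ is the swap of two atoms. Hence
\begin{equation}\label{eq:flow}
\dot\Phi\leq\frac{2\Gamma}{1-\eta}\,\big[4N(N+2)-\Phi\big].
\end{equation}
This is affine in $\Phi$, so it survives averaging over measurement records and covers feedback. It integrates to
\begin{equation}\label{eq:Phi}
\Phi(T)\leq8N+4N^2\big(1-e^{-2\Gamma T/(1-\eta)}\big),
\end{equation}
and (\ref{eq:R3}) follows from $\bar\F\leq8\Phi$.

The derivatives above exist for a full-rank state in finite dimensions. We never used $[\hat a,\hat a^\dagger]=1$, so we may truncate the cavity and ancillas and add a small multiple of the identity to the state. By (\ref{eq:var}) the QFI is lower semicontinuous, so (\ref{eq:Phi}) persists when these regularizations are removed. For the same reason it holds in the limits of continuous feedback and of a bad cavity.

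Equation~(\ref{eq:R3}) shows that reaching $\bar\F=cN^2$ takes a time of at least $(c-64/N)(1-\eta)/(64\Gamma)$. Our pulses match this up to a constant factor. For $1-\eta\geq N^{-1/2}$ and large $N$, the least time for Heisenberg scaling is therefore
\begin{equation}
T_{\min}=\Theta\big((1-\eta)\,\kappa/\lambda^2\big).
\end{equation}
We make no claim of optimality for smaller losses. The bound also accounts for the behavior found in Ref.~\cite{Masson19}. Within the pulse time $\kappa/(\lambda^2\sqrt N)$ quoted there, $\bar\F\leq64N+128N^{3/2}/(1-\eta)$. On that timescale the fitted exponents, $1.91$ at $\eta=0.9$ and $1.58$ at $\eta=0.5$, cannot persist to large $N$, and Heisenberg scaling needs at least of order $(1-\eta)\sqrt N$ such pulses.

Finally, we comment on experimental requirements. The one new ingredient is control of $\beta/\alpha$. In $^{87}$Rb the two steps acquire different amplitudes at detunings comparable to the excited-state hyperfine splitting \cite{Masson26}. Alternatively, a large quadratic Zeeman shift would allow each step to be driven by its own tone. The imbalance must be resolved on the scale $\sigma^2/N$, so a better detector also relaxes this tolerance. The parameters of Ref.~\cite{Masson19} give $\kappa/\lambda^2\simeq0.9\,$ms, and hence a scale $(1-\eta)\kappa/\lambda^2\simeq90\,\mu$s at $\eta=0.9$. This is only a scale: we have not optimized the constants in (\ref{eq:R1}) and (\ref{eq:R2}), and at large $N$ the laser amplitude must be reduced to keep $\lambda\sqrt N\ll\kappa$. As in Ref.~\cite{Masson19}, our model omits free-space scattering, dark counts and tensor light shifts, which will limit the atom number in practice.

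\end{document}
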